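\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\Hp}{H_{\mathrm{pure}}}
\DeclareMathOperator{\Tor}{Tor}
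\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\title{Flat Connections and the Commutator Map for $\SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Betti numbers of every fibre of the product of commutators map $\SU(3)^{2g}\to\SU(3)$, for every genus $g$. For the fibre over a generator of the center and $g\ge2$, we show that the integral cohomology has $p$-torsion exactly when $p=2$ or $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu:\SU(n)^{2g}\to\SU(n)$ be the product of $g$ commutators. Its fibre over $c$ is the space of flat connections, modulo based gauge transformations, on a surface of genus $g$ whose one boundary circle has holonomy $c$. The equivariant Betti numbers of such spaces can be found by the method of Atiyah and Bott \cite{AB}. The ordinary cohomology is harder to reach. It depends on the equivariant cohomology as a module over the ring of characteristic classes, and in general this module is far from free.

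For $n=2$, Newstead \cite{New} found the Betti numbers of $\mu^{-1}(-I)$ and showed that there is no odd torsion. Cappell, Lee and Miller \cite{CLM} treated $\mu^{-1}(I)$, and Scaduto and Stoffregen \cite{SS} studied the mod $2$ Betti numbers of $\mu^{-1}(-I)$. Ho, Jeffrey, Selick and Xia \cite{HJSX} computed the integral cohomology of $\mu^{-1}(-I)$ when $n=g=2$. In higher rank, Baird \cite{Baird} found the rational cohomology of the space of commuting pairs, which is the case $g=1$, $c=I$. We know of no earlier calculation of the Betti numbers of any fibre with $n\ge3$ and $g\ge2$.

Here we take up the problem of \cite{HJSX} for $n=3$, with arbitrary genus and arbitrary holonomy. Let $G=\SU(3)$, $g\ge1$ and $M_c:=\mu^{-1}(c)$. Write $M$ for the fibre over $e^{2\pi i/3}I$, a manifold of dimension $16g-8$, and set $A:=M/G$. There are three types of element $c$. To each we attach two pairs of integers $r$, $r'$ and two Laurent polynomials:
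$$
\begin{array}{c|l|c|c|c|c}
\text{type}&\text{eigenvalue }1&r&r'&\kappa_1&\kappa_2\\ \hline
\mathrm{I}&\text{absent}&(-1,-2)&(-1,-2)&t^{-2}+2+t^2&t^{-2}+1+t^2\\
\mathrm{II}&\text{simple}&(-1,-1)&(-2,-2)&2+2t^2&1+2t^2\\
\mathrm{III}&c=I&(0,0)&(-3,-3)&2t^2+2t^4&t^2+t^4+t^6
\end{array}
$$
Set
$$
\Phi(t):=\frac{(1+t^3)^{2g}(1+t^5)^{2g}-\kappa_1t^{4g}(1+t)^{2g}(1+t^3)^{2g}+\kappa_2t^{6g}(1+t)^{4g}}{(1-t^2)(1-t^4)}.
$$
For partitions $\lambda=(\lambda_1,\lambda_2)$ and $\nu=(\nu_1,\nu_2)$, put $l=\lambda+(2,1)$, $l'=\nu+(2,1)$ and
$$
m_g(\lambda,\nu):=\det\left[\binom{2g}{g+l_i-l'_j}-\binom{2g}{g+l_i+l'_j}\right]_{i,j=1,2}.
$$
For each pair $r=(r_+,r_-)$ occurring in the table, define
\begin{equation}\label{Qdef}
Q_r(t):=\sum_{0\le e\le u}\ \sum_{j,k\ge0}m_g(\lambda,\nu)\,t^{\,8g+r_++3r_--2u-\lambda_1+\lambda_2},
\end{equation}
where, with $N=3u+r_+-2r_-$,
$$
\lambda=\bigl(\lceil N/2\rceil+j+2k,\ \lfloor N/2\rfloor\bigr),\qquad
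\nu=\bigl(2u-e+k+r_+-r_-,\ e+k\bigr).
$$
The coefficients $m_g(\lambda,\nu)$ are nonnegative, and only finitely many terms are nonzero. We prove the following.

\begin{theorem}\label{main}
Let $g\ge1$.
\begin{enumerate}
\item For every $c\in\SU(3)$, the Poincar\'e polynomial of $M_c$ is
$$
P_t(M_c)=(1+t^{-1})\,Q_r(t)+(1+t)\,t^{16g-8}\,Q_{r'}(t^{-1})-t^{-1}\Phi(t).
$$
In particular, type {\rm III} gives the Betti numbers of $\mathrm{Hom}(\pi_1\Sigma,\SU(3))$ for the closed surface $\Sigma$ of genus $g$.
\item $H^*(M;\ZZ)$ has no $p$-torsion for $p\ge5$. Thus $H^*(M;\ZZ[1/6])$ is free, with the ranks given in {\rm(1)}.
\item If $g\ge2$, then $H^*(M;\ZZ)$ has both $2$-torsion and $3$-torsion.
\end{enumerate}
\end{theorem}

The polynomial $\Phi$ comes from the known equivariant Poincar\'e series. The new ingredient is $Q_r$. In type I it is the Hilbert series of $H^*(A)$ modulo the characteristic classes of the bundle $M\to A$. Our starting point is Earl's theorem \cite{Earl} that the Mumford and dual Mumford relations for $A$ are complete. We do not determine the $2$- and $3$-primary subgroups, and the method does not cover $n\ge4$.

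In \S\ref{comm} we reduce to three values of $c$ and recall the equivariant theory. In \S\ref{atiyah} we express the generators and the socle of the equivariant cohomology through certain rings $R_r$. In \S\ref{explicit} we identify the dual of $R_r$ with a space of polynomials of restricted growth along two parabolas, with values in a representation of $\mathrm{Sp}_4$. The main step is \S\ref{count}, where these polynomials are counted. In \S\ref{cohM} we prove Theorem~\ref{main} and work out the case $g=2$.

A note on conventions: cohomology has rational coefficients unless others are shown, and $\Sigma$ carries a fixed complex structure and a point $x_0$.

\section{The commutator map on $\SU(3)^{2g}$}\label{comm}

\subsection{Preliminaries}

Let $L=\mathrm S(\mathrm U(2)\times\mathrm U(1))$. The elements of type II form a connected smooth hypersurface $Z=G\times_L(\SU(2)\setminus\{I\})$. Near $Z$, let $\phi$ be the argument of the eigenvalue close to $1$.

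\begin{lemma}\label{types}
Up to homeomorphism, $M_c$ depends only on the type of $c$.
\end{lemma}

\begin{proof}
The cokernel of $d\mu$ at a tuple is the Lie algebra of its centralizer. So the critical points are the reducible tuples. Such a tuple has an invariant line, on which $\mu$ acts trivially. Hence elements of type I are regular values. They form two connected sets, which are exchanged by complex conjugation, and Ehresmann's theorem applies.

The reducible tuples over $Z$ form the manifold $G\times_L\{\rho\in L^{2g}\mid\mu(\rho)\ne I\}$, which submerses onto $Z$. The function $\phi\circ\mu$ is Morse--Bott along this manifold. Indeed, on the cross-section of \cite[\S7]{AMM} it is a moment map for the central circle of $L$. The reducible and irreducible tuples therefore form a Whitney stratification of $\mu^{-1}(Z)$, and both strata submerse onto $Z$. Thom's first isotopy lemma completes the proof.
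\end{proof}

From now on $c$ is $e^{2\pi i/3}I$, $\mathrm{diag}(-1,-1,1)$ or $I$. Let $K$ be its centralizer, so that $K=G,L,G$ respectively. The ring $S:=H^*(BK)$ is polynomial on two generators. Let $\fm$ be its augmentation ideal.

\subsection{Equivariant cohomology}

In types I and III, let $\cB$ be the stack of rank $3$ bundles $E$ on $\Sigma$ with determinant identified with $\mathcal O(x_0)$ and $\mathcal O$ respectively. In type II take determinant $\mathcal O(-x_0)$, and add to the data a plane $\Pi\subset E_{x_0}$, with parabolic weights $\frac12$ on $\Pi$ and $0$ on the quotient. Write $\cB^s\subset\cB^{ss}$ for the stable and semistable loci. We use the standard facts that
$$
H:=H_K^*(M_c)\cong H^*(\cB^{ss})
$$
as $S$-algebras, and that $H^*(\cB)\to H$ is onto. See \cite{AB,Das} for types I and III, and \cite{MS,Nit,FS} for the parabolic, or orbifold, version needed in type II.

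\begin{lemma}\label{euler}
$P_t^K(M_c)/P_t(BK)=\Phi(t)$.
\end{lemma}

\begin{proof}
In types I and III this is the rank $3$ solution of the Atiyah--Bott recursion \cite{AB,Zag}.

In type II let $Y$ be the preimage of the arc $\mathrm{diag}(e^{i\theta},e^{i\theta},e^{-2i\theta})$, $2\pi/3\le\theta\le4\pi/3$, to which $\mu$ is transverse. Then $Y$ is an $L$-manifold of dimension $16g-7$, bounded by two copies of $M$. As above, $\theta$ is a Morse--Bott function on $Y$. Its critical set is $C=M_c\cap L^{2g}$, so $Y$ retracts onto $M_c$. The manifold $C$ is connected of dimension $8g-3$. Complex conjugation reverses $\theta$, so the index is $4g-2$. The central circle of $L$ fixes $C$ and no nonzero normal vector, so $\theta$ is equivariantly perfect by \cite[\S13]{AB}. Thus
$$
P_t^L(M_c)=(1+t^2+t^4)P_t(A)+t^{4g-2}P^L_t(C).
$$
Now substitute the rank $2$ formula of \cite{AB},
$$
P_t^L(C)=\frac{(1+t)^{2g}\bigl((1+t^3)^{2g}-t^{2g}(1+t)^{2g}\bigr)}{(1-t^2)^2(1-t^4)}.
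$$
\end{proof}

\section{The Atiyah space and its singular analogues}\label{atiyah}

\subsection{Mumford relations}

Let $U$ be the universal bundle on $\cB\times\Sigma$. For $k=2,3$ write its Chern classes in K\"unneth components as $c_k(U)=a_k+B_k+f_k\omega$, where $\omega$ is the orientation class of $\Sigma$. Let $\cL$ be a Poincar\'e bundle on $\Pic^e\times\Sigma$, trivial over $x_0$, and let $B_1$ be the mixed component of $c_1(\cL)$. Label the coefficients $b_k^j,\bar b_k^j$ $(1\le j\le g)$ of $B_k$ in a symplectic basis of $H^1(\Sigma;\ZZ)$ so that
$$
\gamma_{kl}:=\int_\Sigma B_kB_l=\sum_j\bigl(b_k^j\bar b_l^j+b_l^j\bar b_k^j\bigr).
$$
Let $W$ be the exterior algebra on the $b_k^j,\bar b_k^j$ with $k=2,3$. By \cite[\S2]{AB},
$$
R:=H^*(\cB)/\fm H^*(\cB)=\QQ[f_2,f_3]\otimes W.
$$

Let $\pr$ be the projection along $\Sigma$, and let $\cE(z)$ be the Chern polynomial of $-\pr_!(U\otimes\cL)$ modulo $\fm$. By Grothendieck--Riemann--Roch,
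$$
\log\cE(z)=\sum_{m\ge1}(-1)^m(m-1)!\,z^m\int_\Sigma\mathrm{ch}_{m+1}(U\otimes\cL).
$$
Expanding gives, independently of $e$,
\begin{equation}\label{E}
\begin{split}
\cE(z)&=\cE_0(z)\exp\bigl(-\tfrac32z\gamma_{11}-z^2\gamma_{12}-z^3\gamma_{13}\bigr),\\
\cE_0(z)&=\exp\bigl(zf_2+\tfrac12z^2f_3-\tfrac16z^3\gamma_{22}-\tfrac14z^4\gamma_{23}-\tfrac1{10}z^5\gamma_{33}\bigr).
\end{split}
\end{equation}
Here $\cE_0$ is the Chern polynomial of $-\pr_!U$; compare \cite[\S3]{Earl}. By Serre duality, replacing $U\otimes\cL$ by its dual replaces $\cE(z)$ by $\cE(-z)^{-1}$.

Define $R_r$ to be the quotient of $R$ by the following relations: for each sign $\sigma=\pm$ and each $m>3g+r_\sigma$, the coefficient in $\cE(z)^{\sigma1}$ of $z^m$ times any monomial in the $b_1^j,\bar b_1^j$.

For smooth $\cX$, put $\Hp(\cX):=\bigoplus_kW_kH^k(\cX)$, the part of lowest Hodge weight. We use the following consequence of Deligne's theory \cite[3.2.17, 8.2.8]{Del}. If $f:\cY\to\cX$ is a projective morphism of smooth varieties, then
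\begin{equation}\label{pure}
\Hp(\cY)\xrightarrow{f_*}\Hp(\cX)\to\Hp(\cX\setminus f(\cY))\to0
\end{equation}
is exact. This applies to our stacks too. In a given range of degrees they can be replaced by quotient stacks of finite type, and then by finite-dimensional Borel constructions. Note that $H^*(\cB)$ and $H$ are pure.

In type I the next lemma follows from Earl's theorem. The proof below covers all three types.

\begin{lemma}\label{mumford}
$H/\fm H=R_r$ and $\Hp(\cB^s)/\fm\Hp(\cB^s)=R_{r'}$.
\end{lemma}

\begin{proof}
First consider bundles without parabolic structure. Let $\cZ(E,\delta)$ be the locus where $H^0(E\otimes J)\ne0$ for some line bundle $J$ with $\deg(E\otimes J)=-\delta$. It is the image of the stack $\cY$ of subsheaves $J^{-1}\subset E$, which is projective over $\cB\times\Pic^e$.

Passing to $E/J^{-1}$ exhibits $\cY$ as an open part of a vector bundle stack over the stack of rank $2$ coherent sheaves. The latter is smooth, and its cohomology is generated by the K\"unneth components of the Chern classes of the universal sheaf \cite{Hei}. Hence $\cY$ is smooth, and $\Hp(\cY)$ is generated over $H^*(\cB\times\Pic^e)$ by the relative hyperplane class $h$. Riemann--Roch shows that $\cY$ has relative dimension $\chi-1$, where $\chi=-\delta-3g+3$.

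Over an open substack of finite type, represent $\pr_!(U\otimes\cL)$ by a map of vector bundles $K_0\to K_1$. Then $\cY\subset\PP(K_0)$ is the zero locus of a section of $K_1(1)$, and it has the expected dimension. So $h^i$ pushes forward to $c_{i+1-\chi}(K_1-K_0)$. Modulo $\fm$, the Gysin image in $H^*(\cB)$ is therefore generated by the relations with $\sigma=+$ and $r_+=\delta-3$. In the same way $\cZ(E^*,\delta)$ gives those with $\sigma=-$ and $r_-=\delta-3$.

In rank $3$, stability is tested on line subbundles and line quotients. In type II let $E'\subset E$ be the subsheaf of sections whose value at $x_0$ lies in $\Pi$. The definitions give
$$
\begin{array}{c|c|c}
&\cB\setminus\cB^{ss}&\cB\setminus\cB^s\\ \hline
\mathrm I&\cZ(E,2)\cup\cZ(E^*,1)&\cZ(E,2)\cup\cZ(E^*,1)\\
\mathrm{II}&\cZ(E',2)\cup\cZ(E^*,2)&\cZ(E,1)\cup\cZ(E'^*,1)\\
\mathrm{III}&\cZ(E,3)\cup\cZ(E^*,3)&\cZ(E,0)\cup\cZ(E^*,0)
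\end{array}
$$
In type II, each of $E$ and $E'$ makes $\cB$ a $\PP^2$-bundle over a stack of bundles, so the calculation above pulls back. The universal sheaf $E/E'$ is a line bundle over $x_0$ whose Chern class lies in $\fm$. Thus $E$ and $E'$ have the same series $\cE$. Now apply \eqref{pure}.
\end{proof}

\subsection{Duality}

The socle of an $S$-module is the subspace killed by $\fm$. Let $D$ be the real dimension of $\cB$. It is $16g-16$ in types I and III, and $16g-12$ in type II.

\begin{lemma}\label{socle}
The socle of $H$ in degree $k$ has the same dimension as $R_{r'}$ in degree $D-k$.
\end{lemma}

\begin{proof}
In type I this is Poincar\'e duality on $A$. In the other cases, let $f:\cY\to\cB^{ss}$ be the stack of pairs consisting of $E$ and a subbundle of rank $1$ or $2$ and (parabolic) degree zero. The map $f$ is projective, with image $\cB^{ss}\setminus\cB^s$. The stack $\cY$ is smooth, being a vector bundle stack over the stack of split pairs.

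Split pairs have a circle of automorphisms with weights $(1,1,-2)$. This gives an injective ring homomorphism $H^*(\cY)\to H^*(\cY)[\zeta]$ sending $a_2$ to a polynomial with leading term $-3\zeta^2$. Hence $a_2$ is not a zero divisor in $H^*(\cY)$, and the socle of $H$ is the socle of $\ker f^*$.

We now approximate $\cB^{ss}$ by projective varieties, in the manner of \cite{MR}. Fix $x_1\ne x_0$. Let $\cN_m\subset\PP(U_{x_1}^{\oplus m})|_{\cB^{ss}}$ consist of the $m$-tuples which do not lie in a proper subbundle of (parabolic) degree zero. Add a small multiple of $\mathcal O(1)$ to the usual linearization defining $\cB^{ss}$. By the Hilbert--Mumford criterion, $\cN_m$ is then both the stable and the semistable locus. Its points have only scalar automorphisms, because an eigenspace of an automorphism is a subbundle of degree zero. So, apart from the trivially acting center, $\cN_m$ is a smooth projective variety, of real dimension $D+6m-2$.

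Let $f_m$ be the pullback of $f$ to $\cN_m$. Over $\cB^s$ the space $\cN_m$ is the whole projective bundle. By \eqref{pure},
$$
\mathrm{coker}(f_{m*})\cong\bigoplus_{i=0}^{3m-1}h^i\,\Hp(\cB^s)
$$
as $S$-modules. By Poincar\'e duality, $\ker f_m^*$ is dual to this module. By Lemma~\ref{mumford}, its socle has Hilbert series $t^DP_{1/t}(R_{r'})(1+t^2+\dots+t^{6m-2})$.

On the other hand, the complement of $\cN_m$ has codimension at least $m-2$ in every fibre. So $\ker f_m^*=(\ker f^*)[h]$ in a range of degrees which grows with $m$. Let $m\to\infty$ and cancel $1/(1-t^2)$.
\end{proof}

\section{Explicit form of the relations}\label{explicit}

\subsection{Coefficients}

Set
$$
\cG(x,y):=\exp\Bigl(xf_2+yf_3+\frac{x^2y}6\gamma_{23}+\Bigl(\frac{x^5}{240}+\frac{xy^2}4\Bigr)\gamma_{33}\Bigr).
$$
The coefficients of this series in $x,y$ form a basis of $R$ over $W$.

\begin{lemma}\label{lattice}
The $\ZZ[1/6]$-subalgebra of $R$ generated by the $b_k^j,\bar b_k^j$ and the coefficients of $\cE_0$ is free over $W_{\ZZ[1/6]}$ on the coefficients of $\cG$.
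\end{lemma}

\begin{proof}
The polynomial $(\sum z_i)^5+24\sum z_i^5$ is divisible by $5$. Hence $\prod_{i=1}^m\cE_0(z_i)$ and $\cG(\sum z_i,\frac12\sum z_i^2)$ differ by a unit of $W_{\ZZ[1/6]}[z_1,\dots,z_m]$. For $m\ge2$ this substitution makes $\ZZ[1/6][x,y]$ a direct summand of $\ZZ[1/6][z_1,\dots,z_m]$. So the coefficients of the product have the same span as those of $\cG$.
\end{proof}

Using this lattice, $R_r$ is defined over any field $\kk$ of characteristic different from $2$ and $3$. We work over such a field until the end of \S\ref{count}.

\subsection{Growth along two parabolas}

Let $V$ have a symplectic basis $v_2,v_3,w_2,w_3$, with $\langle v_k,w_l\rangle=\delta_{kl}$, and let $\Gamma=\mathrm{Sp}(V)$. As in skew Howe duality \cite{Howe}, identify $W$ with $(\Lambda^*V)^{\otimes g}$. Here $1$ corresponds to $(w_2\wedge w_3)^{\otimes g}$, and in the $j$th factor $b_k^j$ acts as $v_k\wedge$ and $\bar b_k^j$ as $\partial/\partial w_k$.

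For a symmetric matrix $(N_{kl})$, the element $w_l\mapsto w_l+\sum N_{kl}v_k$ of $\Gamma$ then acts on $W$ as multiplication by $\exp(\frac12\sum N_{kl}\gamma_{kl})$. An element $T$ of the Levi subgroup $\mathrm{GL}\langle v_2,v_3\rangle$ acts as $(\det T)^{-g}$ times the corresponding linear substitution in $(b_2,b_3)$ and $(\bar b_2,\bar b_3)$.

For $\sigma=\pm$ put $X=x+\sigma z$, $Y=y+\sigma z^2/2$, and
$$
N_{23}=\frac{\sigma z^4}{12}-\frac{X^2Y-x^2y}6,\qquad
N_{33}=\frac{2\sigma z^5}{15}-\frac{X^5-x^5}{120}-\frac{XY^2-xy^2}2.
$$
Both lie in $\ZZ[1/6][x,y,z]$. Define $h_\sigma\in\Gamma(\kk[x,y,z^{\pm1}])$, in coordinates relative to $v_2,v_3,w_2,w_3$, by
\begin{equation}\label{h}
\begin{gathered}
h_\sigma(\xi_2,\xi_3,\eta_2,\eta_3)=\bigl(\xi_2'-z^{-1}\xi_3',\ z^{-2}\xi_3',\ \eta_2,\ z\eta_2+z^2\eta_3\bigr),\\
\xi_2'=\xi_2+N_{23}\eta_3,\qquad \xi_3'=\xi_3+N_{23}\eta_2+N_{33}\eta_3.
\end{gathered}
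\end{equation}
Let $F(x,y)$ be a polynomial with values in a representation of $\Gamma$. Set
$$
\deg_\sigma F:=\deg_z\,h_\sigma F(X,Y),
$$
and call $(\deg_+F,\deg_-F)$ the \emph{bidegree} of $F$. Give $x,y,v_2,v_3,w_2,w_3$ the \emph{weights} $2,4,-3,-5,3,5$.

\begin{lemma}\label{dual}
The dual of the degree $m$ part of $R_r$ is the space of $F\in W[x,y]$ of weight $m-8g$ and bidegree at most $r$.
\end{lemma}

\begin{proof}
A functional $\varphi$ on the degree $m$ part of $R$ corresponds to the polynomial $F$ such that, for all $\eta\in W$, $\varphi(\eta\,\cG(x,y))$ is the top coefficient of $\eta F(x,y)$. This is a bijection onto the polynomials of weight $m-8g$.

Put $\beta_j=b_3^j+z^{-1}b_2^j$ and $\theta_j=\beta_j+3z^{-2}b_1^j$, and likewise with bars. Completing the square in \eqref{E} gives
$$
\cG(x,y)\,\cE(z)^{\sigma1}=\cG(X,Y)\,e^{N_{23}\gamma_{23}+\frac12N_{33}\gamma_{33}}\,\Omega,\qquad
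\Omega=\prod_j\bigl(1-\tfrac\sigma3z^5\theta_j\bar\theta_j\bigr).
$$
So $\varphi$ kills the ideal of relations exactly when $F(X,Y)e^{N_{23}\gamma_{23}+\frac12N_{33}\gamma_{33}}\Omega$ has $z$-degree at most $3g+r_\sigma$ for both signs.

Multiplication by one factor of $\Omega$ sends $1,\beta,\bar\beta,\beta\bar\beta$ to elements whose leading terms are nonzero multiples of
$$
z^5b_3\bar b_3,\qquad z^3b_3\bar b_3b_1,\qquad z^3b_3\bar b_3\bar b_1,\qquad z\,b_3\bar b_3b_1\bar b_1.
$$
Let $T$ be the element of the Levi subgroup which fixes $v_2$ and sends $v_3$ to $z^2v_3+zv_2$. As $\eta$ runs through the monomials of $W$, the products $(T\eta)\Omega$ therefore have degree $3g$ and independent leading terms. Hence $\deg_z(\Psi\Omega)=3g+\deg_z(T^{-1}\Psi)$ for all $\Psi\in W[x,y,z^{\pm1}]$. Finally, $h_\sigma$ is the product of $T^{-1}$ and the unipotent element given by $N_{23}$ and $N_{33}$.
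\end{proof}

\subsection{Five solutions}

Put $\tau_\pm=y\mp x^2/2$ and $s_0=\tau_+\tau_-/6$. Define
$$
p=v_3,\qquad q=xv_2+2yv_3,\qquad \pi=v_2\wedge v_3,\qquad \ell_\pm=w_3\mp(xw_2+s_0v_2).
$$
Let $\alpha=\ell_+\wedge\ell_-$, and let $m_\pm=v_2\pm xv_3$ be the contraction of $\pi$ with $\ell_\pm$. Then
\begin{equation}\label{pairings}
\begin{gathered}
\langle p,\ell_\pm\rangle=1,\qquad\langle q,\ell_\pm\rangle=2\tau_\pm,\qquad\langle m_\pm,\ell_\mp\rangle=\pm2x,\\
\langle m_\pm,\ell_\pm\rangle=\langle\ell_+,\ell_-\rangle=0,\qquad q\wedge p=x\pi.
\end{gathered}
\end{equation}

\begin{lemma}\label{table}
We have the following weights and upper bounds on the bidegrees.
$$
\begin{array}{c|ccccccc}
&p&q&\pi&\ell_+&\ell_-&\alpha&x\\ \hline
\text{bidegree}&(-1,-1)&(0,0)&(-2,-2)&(1,2)&(2,1)&(3,3)&(1,1)\\
\text{weight}&-5&-1&-8&5&5&10&2
\end{array}
$$
The bidegrees of $m_+,m_-,\tau_+,\tau_-$ are at most $(-1,0),(0,-1),(1,2),(2,1)$.
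\end{lemma}

\begin{proof}
The bounds for $p,q,\pi$ are immediate from \eqref{h}. Those for $\alpha,m_\pm,\tau_\pm,x$ follow by taking products and contractions, once $\ell_\pm$ is dealt with. Changing the signs of $x,y,v_2,v_3$ exchanges $h_+$ with $h_-$ and $\ell_+$ with $\ell_-$, so we may take $\sigma=+$. Then
\begin{align*}
N_{23}&=-\tfrac16xz^3-(\tfrac1{12}x^2+\tfrac16y)z^2+O(z),\\
N_{33}&=-\tfrac16xz^4-(\tfrac1{12}x^2+\tfrac12y)z^3+O(z^2),\\
s_0(X,Y)&=-\tfrac16xz^3-(\tfrac14x^2-\tfrac16y)z^2+O(z).
\end{align*}
For $\ell_\pm(X,Y)$ we have $(\eta_2,\eta_3)=(\mp X,1)$, $\xi_2'=N_{23}\mp s_0(X,Y)$ and $\xi_3'=N_{33}\mp XN_{23}$. For $\ell_+$ this gives
$$
\xi_2'=-\tfrac13\tau_+z^2+O(z),\qquad\xi_3'=-\tfrac13\tau_+z^3+O(z^2),\qquad z\eta_2+z^2\eta_3=-xz,
$$
so the vector \eqref{h} is $O(z)$. For $\ell_-$ it gives $\xi_2'=-\frac13xz^3+O(z^2)$ and $\xi_3'=-\frac13xz^4+O(z^3)$, so the vector is $O(z^2)$.
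\end{proof}

\section{The Hilbert series of $R_r$}\label{count}

We treat all representations of $\Gamma$ at once. Let $\cF=\kk[x,y]\otimes\kk[\Gamma]$, with $\Gamma$ acting by left translation. For $f\in\cF$ put $\deg_\sigma f:=\deg_zf(X,Y,\gamma h_\sigma)$. This is additive on products. We regard a vector-valued polynomial $F$ as the collection of coordinates of $\gamma F(x,y)$, which are elements of $\cF$. The two definitions of bidegree then agree. Let $\cF_r$ be the subspace of bidegree at most $r$. Lemma~\ref{dual} says that
\begin{equation}\label{inv}
R_r^*\cong(W\otimes\cF_r)^\Gamma,\qquad\text{with degree}=\text{weight}+8g.
\end{equation}

Take new variables $d_\pm$ of weight zero, write $d^r=d_+^{r_+}d_-^{r_-}$, and form the Rees algebra
$$
\cC:=\bigoplus_{r\in\ZZ^2}\cF_r\,d^r\subset\cF[d_+^{\pm1},d_-^{\pm1}].
$$
Inside $\cC$, each of $p,q,\pi,\ell_\pm,\alpha,m_\pm,\tau_\pm$ is understood to be multiplied by $d^r$, where $r$ is its bound in Lemma~\ref{table}. We write $\bx=xd_+d_-$. Let $\cC_0\subset\cC$ be generated by the coordinates of $p,q,\pi,\ell_\pm$. By \eqref{pairings} it contains $d_\pm$, $\tau_\pm$, $\bx$ and the coordinates of $m_\pm$ and $\alpha$.

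Call $2r_++2r_--\text{weight}$ the \emph{height}. The heights of $p,q,\ell_\pm$ are $1$, that of $\pi$ is $0$, and those of $\alpha,\bx$ are $2$.

\subsection{Away from $x=0$}

\begin{lemma}\label{localize}
$\cC\subset\cC_0[\bx^{-1}]$.
\end{lemma}

\begin{proof}
The monomials $x^\epsilon\tau_+^i\tau_-^j$ with $\epsilon\in\{0,1\}$ form a basis of $\kk[x,y]$. For $\sigma=+$ their leading terms in $z$ are $(-x)^iz^{\epsilon+i+2j}$, which are independent. The same holds for $\sigma=-$. So every element of $\kk[x^{\pm1},y]$ of bidegree at most $r$ is a linear combination of monomials in $x^{\pm1},\tau_\pm$ of bidegree at most $r$.

By \eqref{pairings}, the vectors $m_+/2x,\,-m_-/2x,\,\ell_-,\,\ell_+$ are the columns of a matrix $\varepsilon\in\Gamma(\kk[x^{\pm1},y])$. Paired columns have opposite bounds in Lemma~\ref{table}. Hence $h_\sigma\varepsilon(X,Y)$ is an element of $\Gamma(\kk[x,y][[z^{-1}]])$ times the diagonal matrix of powers of $z$ given by those bounds.

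Choose a basis $\{\varphi_i\}$ of $\kk[\Gamma]$ consisting of monomials in the matrix entries. Write $f\in\cF$ as $\sum f_i(x,y)\varphi_i(\gamma\varepsilon)$, with $f_i\in\kk[x^{\pm1},y]$. By the previous paragraph, $\deg_\sigma\varphi_i(\gamma\varepsilon)$ is the sum of the bounds for its factors, and the leading coefficients form a right translate of the basis $\{\varphi_i\}$. So there is no cancellation between terms, and each term has bidegree at most that of $f$. Now apply the first paragraph to the $f_i$.
\end{proof}

\subsection{The divisor $x=0$}

We recall some representation theory \cite[Chapters 3 and 4]{BK}. Let $\nabla_\lambda$ be the space of sections of the line bundle of dominant weight $\lambda$ on the flag variety of $\Gamma$. It has the Weyl character $\chi_\lambda$. We put $\nabla_\lambda=0$ and $\chi_\lambda=0$ if $\lambda$ is not dominant. The ring $\bigoplus\nabla_\lambda$ is generated by the coordinates of a vector $p$ and a primitive bivector $\pi$, subject to $\pi\wedge p=\pi\wedge\pi=0$.

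A module is \emph{good} if it is filtered by modules $\nabla_\lambda$. Tensor products and extensions of good modules are good, and so are quotients of good modules by good submodules. The dimension of the invariants of a good module is the multiplicity of $\chi_0$ in its character. The module $W$ is good, since $\Lambda^2V=\kk\oplus\nabla_{(1,1)}$. In characteristic zero every module is good.

Let $\Theta$ be the divisor $\pi\wedge\alpha=0$ in the variety of pairs of flags $(p,\pi),(\ell,\alpha)$. It consists of the pairs whose Lagrangian planes meet. It is reduced and irreducible, since for fixed $\pi$ the planes $\alpha$ form a cone over a smooth conic. Thus the good module
$$
\cS_{\lambda\nu}:=(\nabla_\lambda\otimes\nabla_\nu)\big/(\pi\wedge\alpha)\bigl(\nabla_{\lambda-(1,1)}\otimes\nabla_{\nu-(1,1)}\bigr)
$$
injects into the sections over $\Theta$. A general pair in $\Theta$ has the form
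\begin{equation}\label{dense}
(v_3,\ v_2\wedge v_3),\qquad(w_3,\ w_3\wedge v_2)
\end{equation}
in some symplectic basis. So the orbit of \eqref{dense} is dense in $\Theta$.

Let $s$ be a new variable of weight $8$, and put $\cD=\kk[y,s,d_+^{\pm1},d_-^{\pm1}]\otimes\kk[\Gamma]$. For $f\in\cC_0$, translate on the right by the transvection
\begin{equation}\label{transv}
w_2\mapsto w_2+\frac{s-s_0}x\,v_2.
\end{equation}
On the generators this just replaces $s_0$ by $s$, so the result is a polynomial in $x$. Setting $x=0$ defines an equivariant homomorphism $\cC_0\to\cD$, $f\mapsto\bar f$. Call its image $\bar\cC$. Omitting the powers of $d$, we have
\begin{equation}\label{bars}
\begin{gathered}
\bar p=v_3,\qquad\bar q=2yv_3,\qquad\bar\pi=v_2\wedge v_3,\\
\bar\ell_\pm=w_3\mp sv_2,\qquad\bar m_\pm=v_2,\qquad\bar\alpha=2s\,w_3\wedge v_2.
\end{gathered}
\end{equation}

Define the \emph{$p$-degree} on $\cD$ by giving $v_2,v_3,w_2,w_3,y,s,d_\pm$ the degrees $1,3,-1,-3,-3,-4,1$. Then $\bar p$ has $p$-degree $1$, while $\bar q,\bar\pi,\bar\ell_\pm$ have $p$-degree $0$. So $\bar\cC$ is graded by $p$-degree. It is also graded by degree in $y$.

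Let $\fa\subset\cC_0/\bx\cC_0$ be the ideal generated by the coordinates of $\alpha$.

\begin{lemma}\label{graded}
The map $\cC_0/\bx\cC_0\to\bar\cC$ is an isomorphism, and it carries $\fa^e$ onto $\bar\cC\cap s^e\cD$. Moreover
$$
\fa^e/\fa^{e+1}=\bigoplus_{i,j,b,c_+,c_-\ge0}\cS_{\lambda\nu},\qquad
\lambda=(i+j+b,\,b),\quad\nu=(c_++c_-+e,\,e).
$$
The indicated summand is spanned by the monomials of degrees $i,j,b,c_+,c_-,e$ in the coordinates of $p,q,\pi,\ell_+,\ell_-,\alpha$.
\end{lemma}

\begin{proof}
The bivectors $\pi$ and $\alpha$ are primitive, and
$$
\pi\wedge p=\pi\wedge q=\pi\wedge\pi=0,\qquad\alpha\wedge\ell_\pm=\alpha\wedge\alpha=0.
$$
Modulo $\bx$ we also have $p\wedge q=0$ and $\pi\wedge\alpha=0$. Modulo $\fa$ we have $\ell_+\wedge\ell_-=0$. Hence the displayed direct sum maps onto $\fa^e/\fa^{e+1}$.

Compose with the map to $s^e\cD/s^{e+1}\cD$. By \eqref{bars}, on each summand the composite is restriction to the orbit of \eqref{dense}, multiplied by a nonzero monomial in $y,s,d_\pm$. So it is injective on each summand. Different summands have independent images: $i$ is the $p$-degree, $j$ is the degree in $y$, $b+e$ is the degree in $v_2$ for the right action of the maximal torus, and the powers of $d_\pm$ then determine $c_\pm$.

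This proves the decomposition, and shows that $\fa^e/\fa^{e+1}\to s^e\cD/s^{e+1}\cD$ is injective. Consideration of height gives $\bigcap_e\fa^e=0$. The other assertions follow.
\end{proof}

Let $\fb=(\bar p)^2\fa\subset\bar\cC$, where $(\bar p)$ is the ideal generated by the coordinates of $\bar p$. By Lemma~\ref{graded}, $\fb^k$ consists of the elements of $\bar\cC\cap s^k\cD$ all of whose components have $p$-degree at least $2k$. It is filtered by the summands with $i\ge2k$ and $e\ge k$. Put $\psi=1-y^2/(6s)$.

\begin{lemma}\label{poles}
For $k\ge0$, the image of $\cC_0\cap\bx^k\cC$ in $\bar\cC$ is $\psi^k\fb^k$.
\end{lemma}

\begin{proof}
By \eqref{bars}, with the powers of $d$ restored,
$$
\frac{y^2}s\,\bar p\otimes\bar p\otimes\bar\alpha=\frac12\,\bar q\otimes\bar q\otimes(\bar\ell_-\wedge\bar m_+).
$$
Hence $\psi\fb\subset\bar\cC$. For $f\in\cC_0$, setting $s=y^2/6$ in $\bar f$ gives $f|_{x=0}$. So any lift of an element of $\psi\fb$ is divisible by $x$. Since bidegree is additive, the lift lies in $\bx\cC$. Taking products shows that the image contains $\psi^k\fb^k$.

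Conversely, let $f\in\cC_0\cap\bx^k\cC$. After the translation \eqref{transv}, the coefficient of $(s-s_0)^j$ in $f$ is divisible by $x^{k-j}$ for $j<k$. So $\bar f$ is divisible by $(s-y^2/6)^k$ in $\cD$. That is, $\bar f=\psi^kf'$ with $f'\in s^k\cD$. The lowest $p$-degree occurring in $\psi^k$ is $-2k$, and $\bar f$ has no components of negative $p$-degree. As $\cD$ is a domain, all components of $f'$ have $p$-degree at least $2k$.

Let $f_0'$ be the component of $f'$ of lowest degree in $y$. It is also a component of $\bar f$, so it lies in $\bar\cC$, and therefore in $\fb^k$. Then $\psi^k(f'-f_0')\in\bar\cC$, and we can repeat this step with $f'-f_0'$. After finitely many steps we get $f'\in\fb^k$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{hilbert}
Over any field of characteristic different from $2$ and $3$, the Hilbert series of $R_r$ is $Q_r(t)$.
\end{theorem}

\begin{proof}
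Filter $\cC$ by the subspaces $\cC\cap\bx^{-k}\cC_0$, $k\in\ZZ$. This filtration is exhaustive by Lemma~\ref{localize}, and separated by consideration of height. By Lemmas~\ref{graded} and~\ref{poles}, its $k$th quotient is isomorphic to $\bx^{-k}\fb^k$, where $\fb^k=\bar\cC$ for $k\le0$. So $\cC$ is filtered by the modules $\bx^{-k}\cS_{\lambda\nu}$ indexed by
$$
i,j,b,c_+,c_-,e\ge0,\qquad k\le\min(\lfloor i/2\rfloor,e).
$$
Such a module has height $i+j+c_++c_-+2(e-k)$. It follows that only finitely many have a given weight and a given power of $d$. Thus each weight space of $\cF_r$ is a finite-dimensional good module.

The character of $\cS_{\lambda\nu}$ is $\chi_\lambda\chi_\nu-\chi_{\lambda-(1,1)}\chi_{\nu-(1,1)}$. Since $\pi\otimes\alpha$ and $\bx$ have the same weight and the same power of $d$, the negative term with indices $(k+1,b+1,e+1)$ cancels the positive term with indices $(k,b,e)$. What remains is the sum of the $\chi_\lambda\chi_\nu$ with $k=\lfloor i/2\rfloor\le e$.

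Write $i=2k+\epsilon$ with $\epsilon\in\{0,1\}$, and replace $e$ by $e+k$. The term contributes to $\cF_r$ when
$$
r_\pm=-\epsilon-2b+c_\pm+2c_\mp+3e.
$$
With $u=c_++e$, these equations say that $c_-=c_++r_+-r_-$ and $\epsilon+2b=3u+r_+-2r_-$. Then $\lambda$ and $\nu$ are as in \eqref{Qdef}, and the weight is
$$
-5\epsilon-j-2k-8b+5(c_++c_-)+10e=r_++3r_--2u-\lambda_1+\lambda_2.
$$

By \eqref{inv}, it remains to find the multiplicity of $\chi_0$ in $\chi_W\chi_\lambda\chi_\nu$. We have $\chi_W=\prod_{i=1}^2(2+z_i+z_i^{-1})^g$. By Weyl's character and integration formulas, the multiplicity is the determinant of the constant terms of
$$
\tfrac12(z^{l_i}-z^{-l_i})(z^{-l_j'}-z^{l_j'})(2+z+z^{-1})^g,\qquad i,j=1,2.
$$
This is $m_g(\lambda,\nu)$. It vanishes unless $\lambda-\nu$ is a weight of $W$, which bounds $u$, $j$ and $k$.
\end{proof}

\section{Cohomology of $M_c$}\label{cohM}

\subsection{Betti numbers}

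\begin{proof}[Proof of Theorem~\ref{main}(1)]
Consider the Eilenberg--Moore spectral sequence
$$
\Tor^S_*(H,\QQ)\Rightarrow H^*(M_c).
$$
A class in $\Tor_i$ of internal degree $m$ has total degree $m-i$. Only $i=0,1,2$ occur. Let $T_i(t)$ be the Hilbert series of $\Tor_i$ in the internal degree.

By Lemma~\ref{mumford} and Theorem~\ref{hilbert}, $T_0=Q_r(t)$. The Koszul complex identifies $\Tor_2$ with the socle of $H$, shifted by $10$ in types I and III and by $6$ in type II. So $T_2=t^{16g-6}Q_{r'}(t^{-1})$ by Lemma~\ref{socle}. Lemma~\ref{euler} gives $T_0-T_1+T_2=\Phi$.

The only possible differential maps $\Tor_2$ to $\Tor_0$ and lowers internal degree by one. By \eqref{Qdef}, in the three types $\Tor_0$ lies in degrees at most $8g-7$, $8g-4$, $8g$, while $\Tor_2$ lies in degrees at least $8g+1$, $8g+2$, $8g+6$. So the differential vanishes and $P_t(M_c)=T_0+t^{-1}T_1+t^{-2}T_2$. Eliminating $T_1$ gives the formula.
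\end{proof}

For $g=1$, type I gives $(1+t^3)(1+t^5)$, as it must since $M\cong\mathrm{PU}(3)$. Type III gives
$$
1+t^2+2t^3+2t^4+4t^5+t^6+2t^7+3t^8,
$$
in agreement with \cite{Baird}. For $g=2$ we find
\begin{equation}\label{g2}
Q_{(-1,-2)}=1+t^2+4t^3+2t^4+8t^5+7t^6+8t^7+16t^8,
\end{equation}
and the Betti numbers of $M_c$ in degrees $0,\dots,24$ are
\begin{align*}
\text{I}:\ &1,0,1,4,2,8,7,8,16,2,12,25,16,25,12,2,16,8,7,8,2,4,1,0,1;\\
\text{II}:\ &1,0,1,4,2,8,8,12,23,12,21,24,16,42,40,25,22,5,6,8,2,4,1,0,1;\\
\text{III}:\ &1,0,1,4,2,8,8,12,25,20,35,40,39,48,20,19,26,9,12,7,0,4,1,0,1.
\end{align*}

\subsection{Torsion in $H^*(M)$}

We now work in type I and use the integral results of \cite[\S\S2, 9]{AB}. With coefficients in $\ZZ[1/3]$, the ring $H^*(\cB)$ is free over $\ZZ[1/3][a_2,a_3]$. It is generated as an algebra over this subring by the $b_k^j,\bar b_k^j$ and the Chern classes of $\pr_!U$. It maps onto $H^*_G(M)=H^*(A)$, which is torsion-free. (Atiyah and Bott let the determinant vary. Once $3$ is inverted, the Picard factor splits off.)

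\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $p\ge5$. The ring $H^*(\cB;\ZZ[1/6])/\fm$ is the lattice of Lemma~\ref{lattice}. The Mumford relations hold with these coefficients, since $H^*(A)$ is torsion-free. So $H^*(A;\FF_p)/\fm$ is a quotient of $R_r$ over $\FF_p$. By Theorem~\ref{hilbert}, its dimension is at most $Q_r(1)$.

In the spectral sequence with coefficients in $\FF_p$ or $\QQ$, Poincar\'e duality on $A$ gives $\dim\Tor_2=\dim\Tor_0$. The Koszul complex has Euler characteristic zero, so $\dim\Tor_1=2\dim\Tor_0$. Therefore
$$
\dim H^*(M;\FF_p)\le4Q_r(1)=\dim H^*(M;\QQ),
$$
and there is no $p$-torsion.
\end{proof}

\begin{lemma}\label{two}
If $g=2$, then $H^9(M;\ZZ)$ has $2$-torsion.
\end{lemma}

\begin{proof}
Use coefficients in $\ZZ_{(2)}$. We first check that the Mumford relations generate all relations in degree $9$. Only two unstable Harder--Narasimhan strata have complex codimension less than $6$. One has a line quotient of degree $0$, and codimension $3$. The other has a line subbundle of degree $1$, and codimension $4$. Add them to $\cB^{ss}$ in this order. At each stage, the corresponding stack $\cY$ of Lemma~\ref{mumford} restricts to the stratum being added. Each stratum has the cohomology of a stack of semistable rank $2$ bundles. In degrees at most $3$, this is generated integrally by K\"unneth components of Chern classes \cite{AB}. The pushforward formula in Lemma~\ref{mumford} holds integrally, so the two Gysin sequences prove the claim.

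Now set $a_2$, $a_3$ and all the odd generators of $R$ except $b_2=b_2^1$ and $b_3=b_3^1$ equal to zero. Write $\cE_0^{-1}=\sum e_iz^i$ and $\cE_0=\sum h_iz^i$. Since $\log\cE_0$ is now quadratic in $z$,
$$
e_1^3=3e_1e_2-3e_3,\qquad h_2=e_1^2-e_2,\qquad h_3=2e_3-e_1e_2.
$$
The image of $H^9(\cB)$ has basis $b_2e_3,\ b_2e_1e_2,\ b_3e_2,\ b_3e_1^2$. By \eqref{E}, the relations are
$$
e_i\ (i\ge3),\quad b_2e_i+b_3e_{i-1}\ (i\ge2),\quad h_i\ (i\ge4),\quad b_2h_i+b_3h_{i-1}\ (i\ge3).
$$
In degree $9$ their ideal is spanned by
$$
b_2e_3,\qquad b_2e_3+b_3e_2,\qquad b_2e_1e_2+b_3e_1^2,\qquad b_2(2e_3-e_1e_2)+b_3(e_1^2-e_2).
$$
The quotient is $\ZZ/2$. So $\Tor_0$ is nonzero in degree $9$, and it is finite there by \eqref{g2}. The group $\Tor_2$ is a shifted subgroup of $H^*(A)$, hence torsion-free, so it vanishes in degrees below $17$. Thus the degree $9$ part of $\Tor_0$ injects into $H^9(M)$.
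\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Write $M^{(g)}$ to show the genus. The closed oriented submanifolds $M^{(g)}\times G\times\{I\}$ and $M^{(g)}\times\{I\}\times G$ of $M^{(g+1)}$ meet transversely in $M^{(g)}$. Send a class $\xi\in H_k(M^{(g)};\ZZ)$ to $\xi\times[G]$ in the first submanifold. Intersecting with the second and projecting to $M^{(g)}$ returns $\pm\xi$. Hence $H_k(M^{(g)};\ZZ)$ is a direct summand of $H_{k+8}(M^{(g+1)};\ZZ)$.

The space $M^{(1)}\cong\mathrm{PU}(3)$ has $3$-torsion, and $M^{(2)}$ has $2$-torsion by Lemma~\ref{two}. So both occur for all $g\ge2$.
\end{proof}

\end{document}
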